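\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dmu}{\,\mathrm d\mu}

\title{A short proof of the robustness of minimum norm interpolators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chinot, L\"offler and van de Geer bounded the prediction error of minimum norm interpolators for any norm and any errors, under a small-ball assumption on the covariates. Their proof calls on the bounded differences inequality, symmetrization and the contraction principle. We replace all three by a single induction over the observations, which takes less than a page and quotes nothing beyond Markov's inequality.

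The hypotheses and the constants in the error bounds are unchanged. The failure probability drops from $2\exp(-\delta^2n/16)$ to $\exp(-5\delta n/16)$, where $\delta$ is the small-ball probability. An example shows that the new exponent has the optimal order.
\end{abstract}

\section{Introduction}

When a linear system has more unknowns than equations, it is common to select the solution of smallest norm. We are interested in how this solution reacts to errors in the data. Suppose that
\begin{equation}\label{model}
Y_i=\ip{X_i}{h^*}+\xi_i,\qquad i=1,\dots,n,
\end{equation}
where $h^*$ and the random covariates $X_i$ belong to a Hilbert space $\HH$, and the errors $\xi_i$ may be chosen by an adversary who has seen the covariates.

For the $\ell_1$-norm and Gaussian covariates, stability was proved by Wojtaszczyk \cite{Woj}. Building on work of Lecu\'e and Mendelson \cite{LM}, Chinot, L\"offler and van de Geer \cite{CLG} obtained a bound that holds for every norm and allows heavy tailed covariates. Later results for non-Euclidean norms reach prediction errors below the noise level \cite{KZSS,KP,BS}. They require Gaussian or sub-Gaussian covariates and independent noise, and so do not contain the theorem of \cite{CLG}.

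The probabilistic content of that theorem is a lower bound on $\sum_i\ip{X_i}{h}^2$, uniform over a cone. It is proved by the small-ball method of Koltchinskii and Mendelson \cite{KM,Men15}. The shortest accounts of this method known to us are \cite[Theorem 2.1]{KM} and \cite[Proposition 5.1]{Tro}, and it is still used in that form, for instance in \cite{HL}. After smoothing an indicator function, one bounds the supremum of a centered empirical process by applying three theorems in turn: the bounded differences inequality, symmetrization and the contraction principle. A variant in \cite{Men13} uses a net and Sudakov's inequality in place of the first of these. It keeps the other two, brings in a Gaussian width, and is carried out only at a constant confidence level.

In this article, we prove the main theorem of \cite{CLG} without any of the three. We start from the Rademacher average and trade its terms, one by one, for truncated squares of the observations. An elementary inequality shows that each trade gains a factor $e^{-\delta/2}$ in an exponential moment, and after $n$ trades the proof is complete. The inequality adapts the two-point step in the proof of the contraction principle \cite{LT,MZ}, and the quantity that we track is modelled on the relaxations of online learning \cite{RSS}. The few deterministic lines that lead to the error bounds are those of \cite{CLG}.

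Section \ref{sec:theory} states the main theorem, followed by its counterpart for regularized empirical risk minimizers (RERM) and a lower bound on the failure probability. Section \ref{sec:disc} compares the argument with earlier ones. All proofs are in Section \ref{sec:proofs}, and the whole proof of the main theorem is Section \ref{sec:mainproof}.

\subsection*{Notation}
We write $\ip{\cdot}{\cdot}$ for the inner product of $\HH$, $\|\cdot\|$ for an arbitrary norm on $\HH$, $\|\cdot\|^*$ for its dual, and $\|\cdot\|_2$ for the Euclidean norm on $\mathbb R^n$. The vectors $X,X_1,\dots,X_n$ are i.i.d.\ with law $\mu$, and $\varepsilon,\varepsilon_1,\dots,\varepsilon_n$ are independent uniform signs, independent of these vectors. We abbreviate
\[
\|h\|_\mu^2:=\|\ip{X}{h}\|_{L_2(\mu)}^2=\E\ip{X}{h}^2,
\qquad
\|h\|_n^2:=\frac1n\sum_{i=1}^n\ip{X_i}{h}^2 .
\]
Maximum and minimum are denoted by $\vee$ and $\wedge$. As is implicit in \cite{CLG}, suprema over subsets of $\HH$ are taken to be measurable. This is automatic for separable $\HH$.

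\section{Framework and results}\label{sec:theory}

\subsection{Model and estimators}
The data follow \eqref{model}, with no condition on $\xi=(\xi_1,\dots,\xi_n)$. The minimum norm interpolators of the responses and of the errors are
\begin{align*}
\hat h&\in\argmin\{\|h\|:\ \ip{X_i}{h}=Y_i\text{ for all }i\},\\
\hat\nu&\in\argmin\{\|h\|:\ \ip{X_i}{h}=\xi_i\text{ for all }i\},
\end{align*}
and the RERM with parameter $\lambda>0$ is
\[
\hat h_\lambda\in\argmin_{h\in\HH}\ \frac1n\sum_{i=1}^n\big(Y_i-\ip{X_i}{h}\big)^2+2\lambda\|h\| .
\]
The results apply whenever these minimizers exist, and to every choice of them.

\subsection{Error bounds for minimum norm interpolators}
We recall three definitions from \cite{CLG}.

\medskip\noindent\textbf{Local Rademacher complexity.}
Given $\gamma>0$, call $r>0$ \emph{admissible} if
\begin{equation}\label{admissible}
\E\sup_{\|h\|\le1,\ \|h\|_\mu\le r}\ \sum_{i=1}^n\varepsilon_i\ip{X_i}{h}\le\gamma nr ,
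\end{equation}
and let $r^*(\gamma)$ be the infimum of the admissible $r$. It may be zero. We suppose that it is finite, since otherwise the bounds below are void.

\medskip\noindent\textbf{Small-ball assumption (SB).}
This holds with parameters $\kappa,\delta>0$ if
\[
\Prob\big(|\ip{X}{h}|\ge\kappa\|h\|_\mu\big)\ge\delta\qquad\text{for all }h\in\HH .
\]
In particular $\delta\le1$ and every $\|h\|_\mu$ is finite.

\medskip\noindent\textbf{Subdifferential.}
Let $\partial(\|\cdot\|)_{h^*}:=\{g:\|g\|^*=1,\ \ip{g}{h^*}=\|h^*\|\}$ and
\[
\Delta(\gamma,h^*):=\inf_{\|h\|=1,\ \|h\|_\mu\le r^*(\gamma)}\ \sup_{g\in\partial(\|\cdot\|)_{h^*}}\ip{g}{h}.
\]

\begin{theorem}\label{thm:main}
Let (SB) hold with $\kappa,\delta>0$, and put $\gamma=\kappa\delta/32$. There is an event of probability at least $1-\exp(-5\delta n/16)$, determined by $X_1,\dots,X_n$, on which for all $h^*$ and $\xi$
\begin{equation}\label{bound1}
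\|\hat h-h^*\|_\mu\le\frac{\sqrt8}{\kappa\sqrt\delta}\frac{\|\xi\|_2}{\sqrt n}\ \vee\ r^*(\gamma)\big(2\|h^*\|+\|\hat\nu\|\big).
\end{equation}
On this event, $\Delta(\gamma,h^*)\ge\zeta>0$ implies in addition
\begin{equation}\label{bound2}
\|\hat h-h^*\|_\mu\le\frac{\sqrt8}{\kappa\sqrt\delta}\frac{\|\xi\|_2}{\sqrt n}\ \vee\ \frac{r^*(\gamma)\|\hat\nu\|}{\zeta}.
\end{equation}
\end{theorem}

Theorem 2.1 of \cite{CLG} asserts the same two bounds with probability at least $1-2\exp(-\delta^2n/16)$. Since $\delta\le1$, it is contained in Theorem \ref{thm:main}. The only probabilistic ingredient of our proof is the following estimate, which we prove from first principles.

\begin{proposition}\label{prop:key}
Let $T=-T$ be a nonempty subset of $\HH$ such that $\Prob(|\ip{X}{h}|\ge1)\ge\delta$ for all $h\in T$, and suppose that $R:=\E\sup_{h\in T}\sum_{i=1}^n\varepsilon_i\ip{X_i}{h}$ is finite. Then, for every $t\ge0$,
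\[
\Prob\Big(\inf_{h\in T}\sum_{i=1}^n\ip{X_i}{h}^2\le t\Big)\le\exp\Big(t+2R-\frac{\delta n}{2}\Big).
\]
\end{proposition}

\subsection{Regularized empirical risk minimizers (RERM)}
The same event also yields the bounds of \cite[Theorem 2.2]{CLG}. When $r^*(\gamma)>0$, set
\[
\bar\Delta(\gamma,h^*):=\sup_{\|h\|\le1,\ \|h\|_\mu=r^*(\gamma)}\ \inf_{g\in\partial(\|\cdot\|)_{h^*}}\ip{g}{h}.
\]

\begin{theorem}\label{thm:rerm}
On the event of Theorem \ref{thm:main}, for all $\lambda>0$,
\[
\|\hat h_\lambda-h^*\|_\mu\le\frac{2\sqrt8}{\kappa\sqrt\delta}\Big(\frac{\|\xi\|_2}{\sqrt n}+\sqrt{\lambda\|h^*\|}\Big)\ \vee\ r^*(\gamma)\big(2\|h^*\|+\|\hat\nu\|\big).
\]
If $r^*(\gamma)>0$, $\Delta(\gamma,h^*)\ge\zeta$ and $\bar\Delta(\gamma,h^*)\le\bar\zeta$ with $\zeta,\bar\zeta>0$, then also
\[
\|\hat h_\lambda-h^*\|_\mu\le\Big(\frac{2\sqrt8}{\kappa\sqrt\delta}\frac{\|\xi\|_2}{\sqrt n}+\frac{32}{\kappa^2\delta}\frac{\lambda\bar\zeta}{r^*(\gamma)}\Big)\ \vee\ \frac{r^*(\gamma)\|\hat\nu\|}{\zeta}.
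\]
\end{theorem}

\subsection{Lower bound}
The exponent in Theorem \ref{thm:main} can be improved by at most a constant factor.

\begin{proposition}\label{prop:lower}
For $0<\delta\le1/2$ and $n\ge1024/\delta$, there is a model satisfying (SB) with this $\delta$ in which \eqref{bound1} fails with probability at least $\exp(-2\delta n)$.
\end{proposition}

\section{Discussion and concluding remarks}\label{sec:disc}

\noindent\textbf{Comparison with the standard proof.}
Written out in full, the proof in \cite{KM,Tro,CLG} consists of three separate arguments. The bounded differences inequality needs a martingale decomposition and Hoeffding's lemma. Symmetrization needs a second sample and random exchanges with the first. The contraction principle needs an induction over the coordinates. The proof of Proposition \ref{prop:key} is about as long as the third argument alone, with one extra line for the exponential moment.

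There are two reasons for the saving. First, the two-point inequality \eqref{twopoint} involves two indices, and we maximize over only one of them before integrating. The other stays fixed, so the small-ball assumption applies to it directly. No centered process appears, and there is nothing to symmetrize. Second, subtracting a truncated square lowers a supremum by an amount between $0$ and $1$. A bound on the mean of this decrease is therefore already a bound on its exponential moment, and no separate concentration step is needed.

\medskip\noindent\textbf{Origin of the ingredients.}
The idea of bounding $\ip{X}{h}^2$ from below by a bounded Lipschitz function belongs to the small-ball method \cite{KM,Men15}, and the closest earlier statement to Proposition \ref{prop:key} is \cite[Theorem 2.1]{KM}. Inequality \eqref{twopoint} is the familiar step from the proof of the contraction principle of Ledoux and Talagrand \cite{LT}, in the form given by Meir and Zhang \cite{MZ}. Functionals that combine past losses with a Rademacher sum over the future are used to design online algorithms by random playout \cite{RSS,WSS}. Bounding the exponential by a line is the classical device behind the Chernoff--Hoeffding bounds \cite{Hoe}. Exponential moments of suprema have been bounded by mean widths in other settings by Vitale \cite{Vit} and Augeri \cite{Aug}. Our contribution is the one-step inequality \eqref{onestep} that combines these ideas, and its use in place of the three theorems.

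\medskip\noindent\textbf{The probability estimate.}
The factor $\delta^2$ in \cite{CLG} comes from the bounded differences inequality, which ignores variances. Within the standard proof, the usual remedy would be Talagrand's concentration inequality, for example in Bousquet's form \cite{Bou}. We therefore claim no novelty for the order $\delta n$ itself, only for reaching it by an elementary argument.

\section{Proofs}\label{sec:proofs}

Throughout, $K:=\sqrt8/(\kappa\sqrt\delta)$ and $r^*:=r^*(\gamma)$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}
\begin{proof}
For an admissible $r$, let $T=\{h:\ r\|h\|<\|h\|_\mu=1/\kappa\}$. By (SB), $\Prob(|\ip{X}{h}|\ge1)\ge\delta$ on $T$. The set $\kappa rT$ lies in the index set of \eqref{admissible}, so $R\le\gamma n/\kappa=\delta n/32$. By Proposition \ref{prop:key} with $t=\delta n/8$, the event $\{\inf_{h\in T}\|h\|_n^2\ge\delta/8\}$ has probability at least $1-\exp(-5\delta n/16)$; this is trivially true if $T$ is empty. By homogeneity, this is the event that
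\begin{equation}\label{cone}
\|u\|_\mu\le K\|u\|_n\qquad\text{for all $u\in\HH$ with }\|u\|_\mu>r\|u\| .
\end{equation}
These events shrink as $r$ decreases. Intersecting them along a nonincreasing sequence of admissible radii with limit $r^*$, we obtain \eqref{cone} for $r=r^*$ with the same probability bound. This is the event of the theorem.

We conclude as in \cite{CLG}. Let $u=\hat h-h^*$, so that $\|u\|_n=\|\xi\|_2/\sqrt n$. If $\|u\|_\mu>r^*\|u\|$, then \eqref{cone} gives both bounds. Suppose instead that $\|u\|_\mu\le r^*\|u\|$ and $u\ne0$. Since $h^*+\hat\nu$ interpolates the data,
\begin{equation}\label{norm}
\|\hat h\|\le\|h^*\|+\|\hat\nu\| .
\end{equation}
Hence $\|u\|\le2\|h^*\|+\|\hat\nu\|$, which gives \eqref{bound1}. If $\Delta(\gamma,h^*)\ge\zeta$, then taking $h=u/\|u\|$ in its definition shows that
\[
\zeta\|u\|\le\sup_{g\in\partial(\|\cdot\|)_{h^*}}\ip{g}{\hat h-h^*}\le\|\hat h\|-\|h^*\|\le\|\hat\nu\| ,
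\]
which gives \eqref{bound2}.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:key}}
\begin{proof}
All suprema are over $T$. Put $\psi_x(h)=\ip{x}{h}^2\wedge1$, so that $\E\psi_X(h)\ge\delta$ for $h\in T$. For $0\le m\le n$, define a deterministic functional on bounded functions $a:T\to\mathbb R$ by
\[
\Phi_m(a)=\E\sup_{h}\Big(a(h)+2\sum_{i=1}^m\varepsilon_i\ip{X_i}{h}\Big).
\]
Thus $\Phi_n(0)=2R$ and $\Phi_0(a)=\sup a$. All values are finite: $\sup_h\sum_{i\le m}\varepsilon_i\ip{X_i}{h}$ is nonnegative, and averaging over the remaining signs shows that its mean is at most $R$. We claim that, for $1\le m\le n$,
\begin{equation}\label{onestep}
\int e^{\Phi_{m-1}(a-\psi_x)}\dmu(x)\le e^{\Phi_m(a)-\delta/2}.
\end{equation}

The function $s\mapsto s^2\wedge1$ is $2$-Lipschitz. So for any bounded $b:T\to\mathbb R$, any $x\in\HH$ and any $h,h'\in T$,
\begin{equation}\label{twopoint}
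\begin{split}
b(h)-\psi_x(h)+b(h')+\psi_x(h')&\le b(h)+b(h')+2|\ip{x}{h}-\ip{x}{h'}|\\
&\le\sup\big(b+2\ip{x}{\cdot}\big)+\sup\big(b-2\ip{x}{\cdot}\big).
\end{split}
\end{equation}
Take the supremum over $h$, then integrate over $x$ with $h'$ fixed, and finally take the supremum over $h'$. This gives
\[
\E\sup(b-\psi_X)+\sup b+\delta\le2\,\E\sup\big(b+2\varepsilon\ip{X}{\cdot}\big).
\]
Apply this to $b=a+2\sum_{i<m}\varepsilon_i\ip{X_i}{\cdot}$, which is almost surely bounded and independent of $(\varepsilon,X)$, and average over $b$. In terms of the decrease $D(x):=\Phi_{m-1}(a)-\Phi_{m-1}(a-\psi_x)$, the result reads
\[
2\Phi_{m-1}(a)-\E D(X)+\delta\le2\Phi_m(a).
\]
Since $0\le\psi_x\le1$, we have $0\le D\le1$. By convexity, $e^{-z}\le1-z/2$ on $[0,1]$. Therefore
\[
\E e^{-D(X)}\le1-\tfrac12\E D(X)\le e^{-\E D(X)/2}\le e^{\Phi_m(a)-\Phi_{m-1}(a)-\delta/2},
\]
and multiplying by $e^{\Phi_{m-1}(a)}$ proves \eqref{onestep}.

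Now use \eqref{onestep} with $m=1,\dots,n$ to integrate out $x_1,\dots,x_n$ in turn:
\[
\int e^{\Phi_0(-\psi_{x_1}-\dots-\psi_{x_n})}\dmu(x_1)\cdots\dmu(x_n)\le e^{\Phi_n(0)-\delta n/2}=e^{2R-\delta n/2}.
\]
The integrand is at least $\exp(-\inf_{h\in T}\sum_i\ip{x_i}{h}^2)$, so Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rerm}}
\begin{proof}
Given \eqref{cone}, the argument is deterministic and follows \cite{CLG}. Let $u=\hat h_\lambda-h^*$. Comparing the objective at $\hat h_\lambda$ and at $h^*+\hat\nu$ shows that $\hat h_\lambda$ satisfies \eqref{norm}. The case $\|u\|_\mu\le r^*\|u\|$ is therefore handled exactly as in Section \ref{sec:mainproof}.

Suppose that $\|u\|_\mu>r^*\|u\|$, and put $\sigma=\|\xi\|_2/\sqrt n$ and $d=\|h^*\|-\|\hat h_\lambda\|$. Comparing the objective at $\hat h_\lambda$ and at $h^*$, and using Cauchy--Schwarz,
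\[
\|u\|_n^2\le2\sigma\|u\|_n+2\lambda d\le\tfrac12\|u\|_n^2+2\sigma^2+2\lambda d .
\]
With \eqref{cone} this gives $\|u\|_\mu^2\le4K^2(\sigma^2+\lambda d)$, and the first bound follows from $d\le\|h^*\|$.

For the second, note that $d\le\ip{g}{-u}$ for every $g\in\partial(\|\cdot\|)_{h^*}$. Taking $h=-r^*u/\|u\|_\mu$ in the definition of $\bar\Delta(\gamma,h^*)$ gives $d\le\bar\zeta\|u\|_\mu/r^*$. For nonnegative numbers, $y^2\le A^2+By$ implies $y\le A+B$. Hence $\|u\|_\mu\le2K\sigma+4K^2\lambda\bar\zeta/r^*$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
\begin{proof}
Let $\HH=\mathbb R$ with the absolute value, let $X$ be Bernoulli with mean $\delta$, and take $h^*=1$ and $\xi=0$. Then $\|h\|_\mu=\sqrt\delta\,|h|$, so (SB) holds with $\kappa=\delta^{-1/2}$, and $\gamma=\sqrt\delta/32$. The left side of \eqref{admissible} is at most
\[
\frac r{\sqrt\delta}\,\E\Big|\sum_{i=1}^n\varepsilon_iX_i\Big|\le r\sqrt n\le\gamma nr .
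\]
Thus $r^*=0$, and the right side of \eqref{bound1} vanishes. With probability $(1-\delta)^n\ge e^{-2\delta n}$ all the $X_i$ are zero. In that case $\hat h=0$ and $\|\hat h-h^*\|_\mu=\sqrt\delta>0$.
\end{proof}

\end{document}
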